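\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Pa}{\mathrm{Pa}}
\newcommand{\Fa}{\mathrm{Fa}}
\newcommand{\An}{\mathrm{An}}
\newcommand{\De}{\mathrm{De}}
\newcommand{\Cyc}{\mathrm{Cyc}}
\newcommand{\Bl}{\mathrm{Bl}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\X}{\mathcal X}
\newcommand{\E}{\mathbb E}
\newcommand{\con}{\mathsf{con}}
\newcommand{\uni}{\mathsf{uni}}
\newcommand{\com}{\mathsf{com}}
\newcommand{\disc}{\mathsf{disc}}
\newcommand{\gen}{\mathsf{gen}}
\newcommand{\Vup}{V_{\mathrm{up}}}
\newcommand{\Vmid}{V_{\mathrm{mid}}}
\newcommand{\Vdown}{V_{\mathrm{down}}}
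\newcommand{\indep}{\mathrel{\perp\!\!\!\perp}}

\title{Exact graph separation theorems for cyclic functional\\ causal models beyond finite cardinality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A directed graph with cycles imposes conditional independences on the functional causal models defined on it. Ferradini, Gitton and Vilasini proposed $p$-separation to describe them for consistent models with finite variables. We determine these independences for countable variables and for variables in arbitrary standard Borel spaces, under each of three assumptions: consistency, unique solvability, and unique solvability of every strongly connected component. For each of the six classes we give a separation property, prove it sound, and construct a single model whose conditional independences are exactly the separations. Such faithful models are open and dense in total variation. Two of the properties are $d$- and $\sigma$-separation, so $\sigma$-separation is strongly complete. A third is a corrected form of $p$-separation, whose vertex-splitting definition we show to be incomplete. A fourth describes what follows from unique solvability of a discrete model, a question left open by Neal's counterexample. With prescribed finite alphabets, almost every consistent model is faithful. Among uniquely solvable models, by contrast, no bound on the alphabets suffices even for completeness.
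\end{abstract}

\tableofcontents

\section{Introduction}

Causal inference depends on knowing which conditional independences are forced by a causal graph. For acyclic graphs the answer is $d$-separation \cite{GVP,LDLL}. It is sound, meaning that every separation gives an independence in every model. It is also strongly complete: there is a model, called faithful, with no other independences. Faithful models are moreover typical, both in measure \cite{Meek} and topologically \cite{BFM}.

With cycles, the answer depends on what is assumed about the variables and about the solutions of the equations. Pearl and Dechter \cite{PD} claimed that $d$-separation is sound for uniquely solvable discrete models, and Neal \cite{Neal} refuted this. Soundness returns if all ancestral subsystems are uniquely solvable too \cite{FM17,BFPM}. For continuous variables, Spirtes \cite{Spirtes} found that $d$-separation fails because of a Jacobian factor. Forr\'e and Mooij \cite{FM17} introduced $\sigma$-separation, which is sound when each strongly connected component is uniquely solvable. Its strong completeness was left open in \cite[Remark 2.16]{FM18} (see also \cite{MMC}), and we know of no later proof. Nor do we know of an exact criterion under unique solvability alone.

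Ferradini, Gitton and Vilasini \cite{FGV} dropped unique solvability altogether. They assigned a distribution to every consistent finite model by post-selection, and their main theorem states that a new property, $p$-separation, is sound and complete for these models. A companion paper \cite{FGVq} treats finite-dimensional quantum models. The open problems listed in \cite{FGV} include the extension to infinite cardinalities, whether countable and continuous variables behave differently, and whether faithfulness is typical for $p$- and $\sigma$-separation. We address all three. Our contributions are as follows.

\begin{enumerate}
\item \textbf{A separation theorem without cardinality restrictions:} The probability rule of \cite{FGV} extends to standard Borel spaces by counting solutions. Theorem~\ref{thm:main} gives a sound and strongly complete separation property for all consistent models. Countable variables obey the same property as finite ones, while uncountable variables obey a different one.

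\item \textbf{The exact consequences of unique solvability:} The same theorem gives the sound and strongly complete property for uniquely solvable models, both discrete and general.

\item \textbf{Strong completeness of $\sigma$-separation, and a correction to $p$-separation:} Every graph has a model faithful to $\sigma$-separation (Corollary~\ref{cor:sigma}). The completeness statement of \cite{FGV} fails on a graph with four vertices. The edge-splitting definition of \cite{FGVq} does not have this defect (Proposition~\ref{prop:links}).

\item \textbf{Typicality of faithfulness:} In all six classes, faithful distributions are open and dense in total variation. For consistent models with any prescribed finite alphabets of size at least two, they have full measure (Theorem~\ref{thm:generic}). The analogous statement for uniquely solvable models is false for every bound on the alphabets (Theorem~\ref{thm:unbounded}).
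\end{enumerate}

Several ingredients come from earlier work. Our properties are variants of the moral graph criterion \cite{LDLL}, and merging the vertices of a feedback loop goes back to \cite{Spirtes,FM17}. Viewing cycles as post-selection, and using parity models for completeness, follows \cite{FGV}. The loop that enforces a constraint in our constructions is Neal's \cite{Neal}. That an equation may determine a variable other than its own is also central to \cite{BDM}. Products of models were used for strong completeness in \cite{GP}, and the polynomial argument for genericity is Meek's \cite{Meek}.

\paragraph{Notation.}
Throughout, $G=(V,E)$ is a finite directed graph, and self-loops are allowed. For $K\subseteq V$ we write $\Pa(K)$, $\An(K)$ and $\De(K)$ for its parents, ancestors and descendants; the last two include $K$. We set $\Fa(K)=K\cup\Pa(K)$ and $\partial K=\Fa(K)\setminus K$. A set equal to its set of ancestors is \emph{ancestral}. A vertex on a directed cycle is \emph{cyclic}, and $\Cyc$ is the set of these. A \emph{triple} $(A,B,C)$ consists of disjoint subsets of $V$ with $A,B$ non-empty, and $S$ always denotes $A\cup B\cup C$.

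\section{Functional causal models}\label{sec:models}

We begin with the models and their distributions.

\begin{definition}[Functional causal model]
A \emph{model} on $G$ gives each vertex $v$ a non-empty standard Borel space $\X_v$, a standard Borel error space $\mathcal U_v$ with a probability measure $p^v$, and a Borel function $f^v:\X_{\Pa(v)}\times\mathcal U_v\to\X_v$. The errors are independent, with joint law $p$. The set of solutions for the error value $u$ is
\[
\Sol(u)=\{x\in\X_V:\ x_v=f^v(x_{\Pa(v)},u_v)\text{ for all }v\in V\}.
\]
The model is \emph{discrete} if every $\X_v$ is countable, and \emph{finite} if every $\X_v$ and $\mathcal U_v$ is finite. We write $k_v(\,\cdot\mid x_{\Pa(v)})$ for the law of $f^v(x_{\Pa(v)},u_v)$ when $u_v\sim p^v$.
\end{definition}

\begin{definition}[Probability rule]\label{def:rule}
For Borel $D\subseteq\X_V$, let
\[
\nu(D)=\int|\Sol(u)\cap D|\,p(du),\qquad \bar N=\nu(\X_V).
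\]
The model is \emph{consistent} if $0<\bar N<\infty$. Its distribution is then $P=\nu/\bar N$.
\end{definition}

The set where the integrand is at least a given integer is a projection of a Borel set, so the integral is defined. For a discrete model, independence of the errors gives
\begin{equation}\label{eq:product}
\nu(\{x\})=\prod_{v\in V}k_v(x_v\mid x_{\Pa(v)}).
\end{equation}
For finite models, Definition~\ref{def:rule} is therefore the rule of \cite{FGV}, with the same notion of consistency, and $\bar N$ is their average number of solutions. If there is always exactly one solution, $P$ is its law. No conditioning on null events is involved.

\paragraph{Remark.}
Some finiteness condition is needed. The equations $x_a=x_b$, $x_b=x_a$ on an infinite space are invariant under all Borel relabelings of that space, and no probability distribution on their solutions is.

\begin{definition}[Classes of models]
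A \emph{type} is a pair $\tau=(s,c)$ with $s\in\{\con,\uni,\com\}$ and $c\in\{\disc,\gen\}$. The first entry requires the model to be
\begin{itemize}
\item[$\con$:] consistent;
\item[$\uni$:] \emph{uniquely solvable}, meaning that $|\Sol(u)|=1$ for all $u$;
\item[$\com$:] \emph{componentwise uniquely solvable}, meaning that the equations of each strongly connected component $K$ have exactly one solution $x_K$ for all $x_{\partial K}$ and $u_K$.
\end{itemize}
The entry $\disc$ requires the model to be discrete, and $\gen$ imposes no restriction. A model is \emph{simple} if the condition in $\com$ holds for every $K\subseteq V$.
\end{definition}

The three conditions become stronger down the list, and simple models satisfy all of them.

\section{Sound and strongly complete graph-separation properties}\label{sec:main}

We first describe the parts of a graph within which cycles can interact, and then state the main theorem. Examples and comparisons with earlier properties follow. The proofs for this section are in Appendix~\ref{app:main}.

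\subsection{Feedback blocks}

In Neal's example, one cycle has two solutions and a second cycle further downstream rejects one of them. Information thus travels against the arrows, from the second cycle to the first. The next definition records where this can happen.

\begin{definition}[Blocks and return edges]
Partition $V$ into
\[
\Vup=V\setminus\De(\Cyc),\qquad \Vmid=\De(\Cyc)\cap\An(\Cyc),\qquad \Vdown=\De(\Cyc)\setminus\An(\Cyc).
\]
A \emph{block} is a connected component, with directions ignored, of the subgraph induced on $\Vmid$. The graph $G^*$ is obtained from $G$ by adding a \emph{return edge} $d\to c$ for all distinct cyclic vertices $c,d$ with $c\in\An(d)$.
\end{definition}

\begin{lemma}[Structure of blocks]\label{lem:blocks}
Every block $K$ satisfies $\An(K)\subseteq K\cup\Vup$ and induces a strongly connected subgraph of $G^*$.
\end{lemma}

\subsection{Introducing $\tau$-separation}

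Each property is specified by a \emph{hull}, the part of the graph that cannot be marginalized away, and by a partition of $V$ into \emph{cells}, over which the distribution factorizes. Let $\Bl(S)$ be the union of the blocks that meet $\An(S)$. Hulls and cells are given by the following table.
\[
\begin{array}{c|c|c|c}
s&\text{hull }H_s(S)&\text{cells for }\disc&\text{cells for }\gen\\\hline
\con&\An(S\cup\Cyc)&\text{single vertices}&\text{blocks, and single vertices outside }\Vmid\\
\uni&\An(S\cup\Bl(S))&\text{single vertices}&\text{blocks, and single vertices outside }\Vmid\\
\com&\An(S)&\text{single vertices}&\text{strongly connected components}
\end{array}
\]
Every hull is ancestral and is a union of the cells in its row. For $\uni$ this follows from Lemma~\ref{lem:blocks}, since the ancestors of a block meet no other block.

\begin{definition}[$\tau$-separation]\label{def:sep}
Let $\tau=(s,c)$. A triple $(A,B,C)$ is \emph{$\tau$-connected} if there are vertices $w_0,\dots,w_m\notin C$, with $w_0\in A$ and $w_m\in B$, and cells $K_1,\dots,K_m\subseteq H_s(S)$ such that
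\[
w_{j-1},w_j\in\Fa(K_j)\qquad(1\le j\le m).
\]
Otherwise it is \emph{$\tau$-separated}, written $A\perp^\tau B\mid C$. A distribution is \emph{$\tau$-faithful} if, for every triple, $X_A\indep X_B\mid X_C$ holds exactly when $A\perp^\tau B\mid C$.
\end{definition}

The definition can be checked in time $O(|V|+|E|)$, by searching the incidence graph between the cells $K$ and the members of $\Fa(K)$. For algorithms for separation criteria in general, see \cite{CWH}.

\begin{theorem}[$\tau$-separation theorem]\label{thm:main}
The following hold for every directed graph $G$ and each of the six types $\tau=(s,c)$.
\begin{itemize}
\item[]\textbf{\textup{(Soundness)}} If $A\perp^\tau B\mid C$, then $X_A\indep X_B\mid X_C$ in every model of type $\tau$ on $G$.
\item[]\textbf{\textup{(Strong completeness)}} There is a $\tau$-faithful model of type $\tau$ on $G$. It can be chosen with $\bar N=1$, finite if $c=\disc$, and simple if $s=\com$.
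\item[]\textbf{\textup{(Typicality)}} Fix $\X_v=\mathbb N$ for all $v$ if $c=\disc$, and $\X_v=\mathbb R$ for all $v$ if $c=\gen$. Among the distributions of models of type $\tau$ on $G$ with these spaces, the $\tau$-faithful ones form an open and dense set in total variation.
\end{itemize}
\end{theorem}

Soundness for $s=\com$ was known \cite{FM17,BFPM}. For finite consistent models, soundness slightly strengthens that of \cite{FGV}, as explained in Section~\ref{sec:links}.

The condition $\bar N=1$ is the average unique solvability of \cite{FGV}. By the theorem, it implies no conditional independences beyond those implied by consistency.

\subsection{Examples}

\paragraph{A cycle as a collider.}
In $a\to c\rightleftarrows c'\leftarrow b$, the triple $(\{a\},\{b\},\emptyset)$ is connected for $\con$ and separated for $\uni$. So a cycle can correlate its inputs, as observed in \cite{FGV}, but unique solvability prevents it on this graph.

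\paragraph{Neal's graph.}
This graph has the cycles $v_2\rightleftarrows v_3$ and $v_6\rightleftarrows v_7$, edges from $v_1$ to $v_2$ and $v_3$, and edges from each of $v_2,v_4,v_5$ to $v_6$ and $v_7$. Its only block is $\{v_2,v_3,v_6,v_7\}$. Conditioning on $v_2$ brings the block into the hull $H_\uni$ and connects $v_4$ with $v_5$, which accounts for Neal's dependence. With no conditioning, or given $v_1$, the two variables are independent in every uniquely solvable model.

If no directed path joins two different strongly connected components containing cycles, then $H_\uni(S)=\An(S)$. On such graphs the claim of Pearl and Dechter is correct.

\paragraph{Countable and uncountable variables.}
On a directed four-cycle, two opposite vertices are separated by the other two for all three discrete types, and for none of the general types. Countably infinite variables therefore cannot exhibit the gap between $d$- and $\sigma$-separation on this graph. For a new kind of gap, consider
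\[
c'\rightleftarrows c\to m_1\to m_2\to m_3\to d\rightleftarrows d'.
\]
Here $X_{m_1}\indep X_{m_3}\mid X_{m_2}$ holds in every consistent discrete model and in every componentwise uniquely solvable model. The whole graph is one block, however, so this independence fails in some uniquely solvable model with real variables.

\subsection{Links to $d$-, $\sigma$- and $p$-separation}\label{sec:links}

Consider a path from $A$ to $B$ whose colliders all lie in $\An(C)$. It is \emph{$d$-open} if no non-collider lies in $C$. It is \emph{$\sigma$-open} if every edge of the path with its tail in $C$ stays inside a strongly connected component. A triple is $d$- or $\sigma$-separated if no such path exists.

There are two constructions behind $p$-separation. Both produce an acyclic graph with new vertices $R$ and $T$.
\begin{itemize}
\item \emph{Vertex splitting} \cite{FGV}. Choose a set of vertices meeting every directed cycle. For each chosen $v$, move the tails of all its outgoing edges to a new vertex $R_v$, and add $v\to T_v\leftarrow R_v$.
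\item \emph{Edge splitting} \cite{FGVq}. Choose a set of edges meeting every directed cycle. Replace each chosen edge $v\to v'$ by $v\to T\leftarrow R\to v'$, with fresh $T$ and $R$.
\end{itemize}
In either version, a triple is $p$-separated if, for some choice, $A$ and $B$ are $d$-separated given $C$ and all the vertices $T$.

\begin{prop}[Identification of the known properties]\label{prop:links}
On every directed graph:
\begin{enumerate}
\item[(a)] $(\com,\disc)$-separation is $d$-separation, and $(\com,\gen)$-separation is $\sigma$-separation.
\item[(b)] $(\con,\disc)$-separation is edge-splitting $p$-separation. It also equals vertex-splitting $p$-separation, provided one conditions in addition on $R_v$ for every split vertex $v\in C$.
\end{enumerate}
\end{prop}

\paragraph{Incompleteness of vertex splitting.}
The extra conditioning in (b) cannot be omitted. Take the cycle $c\rightleftarrows c'$ and add edges from both $c$ and $c'$ to two further vertices $a$ and $b$. Let $C=\{c,c'\}$. Every vertex splitting splits $c$ or $c'$, and so creates an open path $a\leftarrow R\to b$. Hence $a$ and $b$ are $p$-connected given $C$ in the sense of \cite{FGV}. But \eqref{eq:product} gives
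\[
P(x_a,x_b\mid x_c,x_{c'})=k_a(x_a\mid x_c,x_{c'})\,k_b(x_b\mid x_c,x_{c'})
\]
in every consistent finite model. Thus the completeness half of the $p$-separation theorem of \cite{FGV} is false as stated. After post-selection $R_v$ is a copy of $v$, and $d$-separation does not register that conditioning on $v$ fixes this copy. The soundness half is unaffected.

\begin{corollary}[Strong completeness of $\sigma$-separation]\label{cor:sigma}
Every directed graph carries a simple model with real variables whose conditional independences are exactly the $\sigma$-separations.
\end{corollary}

The same holds for directed mixed graphs. One replaces each bidirected edge by an unobserved common parent, which changes no $\sigma$-separation among the original vertices.

\section{Variables of prescribed finite cardinality}\label{sec:finite}

The faithful finite models of Theorem~\ref{thm:main} have large alphabets. We now ask what remains true when the alphabets are fixed in advance. The proofs are in Appendix~\ref{app:finite}.

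By \eqref{eq:product}, a finite model enters the probability rule only through its kernels $(k_v)_{v\in V}$. These range over a product of simplices, and every point of it comes from a finite model.

\begin{theorem}[Generic faithfulness of consistent models]\label{thm:generic}
Fix $G$ and finite sets $\X_v$ with $|\X_v|\ge2$. For all kernels outside a closed set of Lebesgue measure zero, the model is consistent and $(\con,\disc)$-faithful. In particular, every directed graph has a faithful model with binary variables.
\end{theorem}

For uniquely solvable models the situation is different. Let $G_k$ have vertices $w_0,\dots,w_k$, $c$, $c'$ and $d_i,d_i'$ for $1\le i\le k$, with edges
\[
c\rightleftarrows c',\qquad d_i\rightleftarrows d_i',\qquad c\to d_i,\qquad w_{i-1}\to d_i\leftarrow w_i .
\]

\begin{theorem}[No bound on the alphabets under unique solvability]\label{thm:unbounded}
In $G_k$, the vertices $w_0$ and $w_k$ are $(\uni,\disc)$-connected given $c$. Every uniquely solvable model on $G_k$ in which $X_{w_0}$ and $X_{w_k}$ are dependent given $X_c$ has $|\X_c|>k/3$.
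\end{theorem}

So any fixed bound on the alphabets forces extra independences on some graph. Completeness for $(\uni,\disc)$ in Theorem~\ref{thm:main} requires alphabets that grow with the graph.

\section{Discussion and outlook}

In each class studied here, the solvability assumption decides which cycles must be kept when marginalizing. The cardinality assumption decides whether the distribution factorizes over single vertices or only over larger cells. Some questions remain.

\begin{enumerate}
\item \textbf{Regular mechanisms:} Our general models are Borel, and we make them real-valued by relabeling. Smooth equations in scalar variables may satisfy further independences, and we have not determined these.
\item \textbf{Mixed and bounded cardinalities:} If only some variables are required to be countable, the exact property lies between the two columns of the table. It is also open to describe the extra independences of uniquely solvable models with a given bound on the alphabets.
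\item \textbf{Causal discovery:} Typical faithfulness supports constraint-based discovery in all six classes. A next step is to characterize Markov equivalence for the types with $s=\con$ or $s=\uni$.
\end{enumerate}

\appendix

\section{Proofs of Section~\ref{sec:main}}\label{app:main}

We use the following facts about standard Borel spaces \cite{Kechris}. Projections of Borel sets are universally measurable. A function with a Borel graph is Borel. A Borel set with countable sections is a countable disjoint union of graphs of Borel partial functions (Lusin--Novikov). Two spaces of equal cardinality are Borel isomorphic.

\subsection{Blocks}

\begin{proof}[Proof of Lemma~\ref{lem:blocks}]
If $v\in\An(K)\setminus\Vup$, then every vertex on a directed path from $v$ to $K$ lies in $\Vmid$. Hence $v\in K$.

Let $v\to v'$ be an edge inside $K$. It lies on a directed walk from a cyclic vertex $c$ to a cyclic vertex $d$. This walk stays in $\Vmid$, and hence in $K$. Either $c=d$, or the return edge $d\to c$ closes the walk. So every edge inside $K$ lies on a closed directed walk of $G^*$ inside $K$. Since $K$ is connected, it is strongly connected in $G^*$.
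\end{proof}

For an ancestral set $W$, the equations of $W$ form a model of their own. We denote its solution sets by $\Sol_W(u)$ and its measure by $\nu_W$. Suppose that every block meeting $W$ is contained in $W$. Then each solution on $W$ is obtained, in exactly one way, in three stages.
\begin{enumerate}
\item Solve the equations of $W\cap\Vup$ recursively. This set is ancestral and has no cycles.
\item For each block $K\subseteq W$, choose a solution of its equations. By Lemma~\ref{lem:blocks}, $\partial K\subseteq\Vup$, so the choices for different blocks do not interact.
\item Solve the equations of $W\cap\Vdown$ recursively.
\end{enumerate}
If $N_K(u)$ is the number of choices for $K$, which does not depend on $W$, then
\begin{equation}\label{eq:count}
|\Sol_W(u)|=\prod_{\text{blocks }K\subseteq W}N_K(u).
\end{equation}

\subsection{Soundness}

\begin{proof}[Proof of soundness in Theorem~\ref{thm:main}]
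Fix a model of type $\tau=(s,c)$ and a $\tau$-separated triple. Put $W=H_s(S)$.

\paragraph{Restriction to the hull.}
For every $u$, restriction is a bijection from $\Sol(u)$ to $\Sol_W(u)$. For $\con$, this holds because $V\setminus W$ contains no cyclic vertex. For $\com$, both sets are singletons, by solving the components in topological order. For $\uni$, equation \eqref{eq:count} applied to $V$ shows that every $N_K(u)$ equals $1$. Applied to $W$, it then shows that $\Sol_W(u)$ is a singleton. In all cases, the marginal of $P$ on $W$ is $\nu_W/\bar N$.

Let $A'$ be the set of vertices that can be reached from $A$ by sequences as in Definition~\ref{def:sep}, including $A$ itself. Let $B'=W\setminus(A'\cup C)$, which contains $B$. For each cell $K\subseteq W$,
\begin{equation}\label{eq:sides}
\Fa(K)\subseteq A'\cup C\qquad\text{or}\qquad\Fa(K)\subseteq B'\cup C .
\end{equation}
It suffices to prove $X_{A'}\indep X_{B'}\mid X_C$.

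\paragraph{Discrete models.}
By \eqref{eq:product} and \eqref{eq:sides}, the mass function of $\nu_W$ is a function of $x_{A'\cup C}$ times a function of $x_{B'\cup C}$. This is the required independence.

\paragraph{General models: factorization.}
We claim that
\begin{equation}\label{eq:tilt}
\nu_W(dx)=\Big(\prod_{\text{cells }K\subseteq W}z_K(x_{\partial K})\Big)\,Q(dx).
\end{equation}
Here the $z_K$ are finite non-negative Borel functions. The probability measure $Q$ is generated by going through the cells in topological order and drawing each $x_K$ from a Markov kernel that depends only on $x_{\partial K}$.

For $\com$, the solution of each component is a Borel function of $(x_{\partial K},u_K)$, so \eqref{eq:tilt} holds with $z_K=1$.

For $\con$ and $\uni$, we use the three stages above. Cells outside $\Vmid$ get the kernel $k_v$ and the weight $1$. For a block $K$, let $\Sol_K(y,u_K)$ be the set of solutions of its equations when $x_{\partial K}=y$. The first stage gives $y$ a law independent of $u_K$. The set of pairs $(y,u_K)$ with finitely many solutions is universally measurable, so it contains a Borel set $E_K$ of the same probability. By the Lusin--Novikov theorem,
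\[
\kappa_K(D\mid y)=\int 1_{E_K}(y,u_K)\,|\Sol_K(y,u_K)\cap D|\,p(du_K)
\]
is a Borel kernel. Since $\bar N<\infty$, equation \eqref{eq:count} shows that almost surely either some $N_K(u)$ vanishes or all of them are finite. Inserting the factors $1_{E_K}$ therefore does not change $\nu_W$.

The errors of different cells are independent. By Tonelli's theorem, $\nu_W$ is the product of the kernels $k_v$ and $\kappa_K$, taken in the order of the three stages. Put $z_K(y)=\kappa_K(\X_K\mid y)$. The product of the $z_K$ has the finite integral $\bar N$ under the law of the first stage. So almost everywhere that one of them is infinite, another is zero. We may thus replace $\kappa_K(\,\cdot\mid y)$ by zero wherever $z_K(y)=\infty$, without changing $\nu_W$. Writing each $\kappa_K$ as $z_K$ times a Markov kernel gives \eqref{eq:tilt}.

\paragraph{General models: independence.}
We first prove the independence under $Q$, adding one cell at a time. Let $A_0,B_0,C_0$ be the parts of $A',B',C$ generated so far, and assume $X_{A_0}\indep X_{B_0}\mid X_{C_0}$. By \eqref{eq:sides} and symmetry, we may assume that the next cell has $\Fa(K)\subseteq A'\cup C$. Then $X_K\indep X_{B_0}\mid X_{A_0\cup C_0}$. The contraction rule gives $X_{A_0\cup K}\indep X_{B_0}\mid X_{C_0}$. The weak union rule moves $K\cap C$ into the conditioning set, which completes the induction.

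Finally, by \eqref{eq:sides} the density in \eqref{eq:tilt} is a function of $x_{A'\cup C}$ times a function of $x_{B'\cup C}$. Given $X_C$, it reweights the two factors of a product measure separately. The conditional law is therefore still a product.
\end{proof}

\subsection{A model for one connection}

\begin{lemma}[Witness models]\label{lem:witness}
Let $(A,B,C)$ be $\tau$-connected, with $\tau=(s,c)$, and let $0<\eta<1$. There is a model of type $\tau$ with $\bar N=1$ in which $X_A\indep X_B\mid X_C$ fails. It is finite if $c=\disc$ and simple if $s=\com$. It gives probability $1-O(\eta)$ to a single point, where the constant depends only on the graph and the triple.
\end{lemma}

The idea is to place a random sign at each $w_j$ and to reveal noisy information about the products of neighboring signs. Nothing visible in $C$ will distinguish the signs from their negatives.

\begin{proof}
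We build each $X_v$ as a tuple of \emph{registers} placed at $v$. A vertex with no registers gets a one-point space. Each register has its own equation and possibly its own error. An equation may read registers at parent vertices and registers at its own vertex.

Readings within a vertex will respect the order: signs and copies, then probes, then heads of binary loops. They can therefore be eliminated by substitution, which gives a model on $G$ with the same solutions.

\paragraph{Loops.}
A \emph{loop} with map $\phi$ at a cyclic vertex $d$ has one register at each vertex of a directed cycle through $d$. Each register copies the preceding one, except for the \emph{head} at $d$, which applies $\phi$ to the preceding one. The map may depend on other registers at $d$. The solutions of the loop correspond to the fixed points of $\phi$. For binary registers, negation gives no solution, the constant map $0$ gives one, and the identity gives two.

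\paragraph{Sending a register.}
To send a register $R$ along an edge of $G$, we add a copy of $R$ at the head of the edge. To send it from $d$ to $c$ along a return edge, we do three things.
\begin{enumerate}
\item Put a loop with the identity map at $c$, on the value space of $R$. Call its register at $c$ $R'$.
\item Copy $R'$ along a directed path of $G$ from $c$ to $d$. Call the last copy $R''$.
\item Put a binary loop at $d$, whose map is the constant $0$ if $R''=R$ and negation otherwise.
\end{enumerate}
Whatever the value of $R$, the new equations hold exactly when all registers in steps 1 and 2 equal $R$ and all those in step 3 equal $0$. So $R'$ is a copy of $R$ at $c$, and the number of solutions is unchanged. We use return edges only when $s\ne\com$.

\paragraph{Signs.}
Take $w_0,\dots,w_m$ and $K_1,\dots,K_m$ from Definition~\ref{def:sep}. Let $\mu$ give mass $1-\eta$ to $0$ and mass $\eta/2$ to each of $\pm1$. Place at $w_j$ a register $\epsilon_j$ equal to its own error, with law $\mu$. These \emph{signs} are never sent anywhere.

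\paragraph{Probes for a cell with one vertex.}
If $K_j=\{t\}$, the vertex $t$ can read $\epsilon_{j-1}$ and $\epsilon_j$. Place at $t$ a \emph{probe} $Y$ with an error $u\sim\mu$. Let $Y=u$ if $\epsilon_{j-1}\epsilon_j=0$, and $Y=|u|\,\epsilon_{j-1}\epsilon_j$ otherwise. With $g(y)=y$, the law of $Y$ given the signs has density
\[
1+\epsilon_{j-1}\epsilon_j\,g(y)
\]
with respect to $\mu$.

\paragraph{Probes for a larger cell.}
If $|K_j|\ge2$, then $c=\gen$. The cell is strongly connected in $G$ if $s=\com$, and in $G^*$ otherwise. In the relevant graph, choose a closed directed walk $t_1\to\dots\to t_n\to t_1$ inside $K_j$ such that $w_{j-1}\in\Fa(t_1)$ and $w_j\in\Fa(t_l)$ for some $l\ne1$. Vertices may repeat. Put $\lambda_1=\epsilon_{j-1}$, $\lambda_l=\epsilon_j$, and $\lambda_i=1$ for the other indices.

Let $\mathbb T=\mathbb R/\mathbb Z$, identified with $[0,1)$, and let $*$ be an extra point. Let $\mu'$ be $(1-\eta)\delta_*$ plus $\eta$ times Lebesgue measure on $\mathbb T$. Define the tent function $\Lambda(y)=\min(y,1-y)$ and its slope $g(y)$, which is $1$ on $[0,\frac12)$ and $-1$ on $[\frac12,1)$. Set $\Lambda(*)=g(*)=0$.

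Place a probe $Y_i$ at each $t_i$, with an error $u_i\sim\mu'$, and send it along the next edge of the walk. With indices modulo $n$, its equation is
\begin{equation}\label{eq:ring}
Y_i=*\ \text{ if }u_i=*,\qquad Y_i=u_i+\tfrac12\lambda_i\Lambda(Y_{i-1})\bmod 1\ \text{ otherwise},
\end{equation}
where $Y_{i-1}$ is read from the copy that arrives at $t_i$.

We claim that \eqref{eq:ring} always has exactly one solution, whose law given the signs has density
\begin{equation}\label{eq:jac}
1-2^{-n}\epsilon_{j-1}\epsilon_j\prod_{i=1}^n g(y_i)
\end{equation}
with respect to $\mu'^{\otimes n}$. If some $u_i$ equals $*$, the equations are solved in turn, starting there. The probes different from $*$ are then independent and uniform, in agreement with \eqref{eq:jac}.

If no $u_i$ equals $*$, the right-hand side of \eqref{eq:ring} is a contraction of $\mathbb T^n$ in the maximum metric. It thus has a unique fixed point. Consequently
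\[
y\longmapsto u=\big(y_i-\tfrac12\lambda_i\Lambda(y_{i-1})\big)_{i=1}^n
\]
is a piecewise affine bijection of $\mathbb T^n$. Its Jacobian determinant is $1-\prod_i\frac12\lambda_ig(y_{i-1})$, which is positive and equals \eqref{eq:jac}. The change of variables formula proves the claim.

\paragraph{Delivering the probes.}
Every probe lies in $H_s(S)$. We send each one along a directed path, possibly of length zero, as follows.
\begin{itemize}
\item If $s=\com$, send it to $S$ in $G$.
\item If $s=\uni$, send it to $S$ in $G^*$. Such a path exists by Lemma~\ref{lem:blocks}.
\item If $s=\con$, send it to $S\cup\Cyc$ in $G$.
\end{itemize}
Let $I_A$, $I_{BC}$ and $I_0$ be the sets of probes delivered to $A$, to $B\cup C$ and to $\Cyc\setminus S$. For each $Y\in I_0$, add a binary loop at its destination. Its map is negation, the constant $0$ or the identity, according as $g(Y)$ is $-1$, $0$ or $1$. This loop has $1+g(Y)$ solutions.

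\paragraph{The type of the model.}
Without the loops for $I_0$, the equations have exactly one solution for every error value. Since $I_0$ is empty unless $s=\con$, the model is uniquely solvable for $s=\uni$. If $c=\disc$, all cells are single vertices and the model is finite.

For $s=\com$, no return edges or loops of the above kind are used. Fix the variables outside an arbitrary set of vertices, and consider the remaining equations. The signs are determined first. Each system \eqref{eq:ring} is either present in full, and has a unique solution, or is cut open and can be solved in turn. The other probes and copies are then determined recursively. So the model is simple.

\paragraph{The distribution.}
Let $\rho$ be the product of the reference measures $\mu$ and $\mu'$ over all signs and probes. Under $\rho$, each sign and each $g(Y)$ has mean $0$ and second moment $\eta$. Let $\Gamma_j$ be the product of $g(Y)$ over the probes built for the index $j$. The marginal of $\nu$ on the signs and probes has the $\rho$-density
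\begin{equation}\label{eq:density}
\prod_{j=1}^m\big(1+\theta_j\epsilon_{j-1}\epsilon_j\Gamma_j\big)\prod_{Y\in I_0}\big(1+g(Y)\big),
\end{equation}
where each $\theta_j$ is $1$ or of the form $-2^{-n}$. Expand the first product as a sum over subsets $J\subseteq\{1,\dots,m\}$. If $J\neq\emptyset$, the sign $\epsilon_{\max J}$ occurs exactly once, and the term integrates to zero. The remaining term integrates to $1$. Hence $\bar N=1$, and the model is consistent.

The density \eqref{eq:density} is bounded independently of $\eta$. So with probability $1-O(\eta)$, all signs and probes take their default value $0$ or $*$. In that event every other register is determined, which gives the point of large probability.

\paragraph{The dependence.}
Negating all the signs leaves both $\rho$ and \eqref{eq:density} unchanged. Given the signs and probes, the law of the other registers depends only on the probes. So negating the signs, and keeping all other registers fixed, preserves $P$. It also fixes $X_C$, because no $w_j$ lies in $C$. Define
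\[
\alpha=\epsilon_0\prod_{Y\in I_A}g(Y),\qquad \beta=\epsilon_m\prod_{Y\in I_{BC}}g(Y).
\]
Then $\alpha$ is a function of $X_A$, and $\beta$ is a function of $X_{B\cup C}$. Negating the signs negates $\alpha$, so $\E[\alpha\mid X_C]=0$. If $X_A\indep X_B\mid X_C$ held, it would follow that $\E[\alpha\beta]=0$.

We compute $\E[\alpha\beta]$ from the expansion of \eqref{eq:density}. If $j$ is the least index missing from $J$, then $\epsilon_{j-1}$ occurs exactly once in the corresponding term, which therefore integrates to zero. Only $J=\{1,\dots,m\}$ remains. In this term each sign contributes $\int\epsilon^2=\eta$. Each probe contributes $\int g^2=\eta$, or $\int g(1+g)=\eta$ if it lies in $I_0$. With $r$ probes in total,
\[
\E[\alpha\beta]=\eta^{m+1+r}\prod_{j=1}^m\theta_j\ne0 .
\]
The conditional independence therefore fails.
\end{proof}

\subsection{Strong completeness and typicality}

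The \emph{product} of two models on $G$ runs them side by side with independent errors, on the spaces $\X_v\times\X_v'$. Its solution sets are Cartesian products. So its distribution is $P\otimes P'$, and the values of $\bar N$ multiply. Products preserve each type, as well as finiteness and simplicity.

A conditional dependence in one factor persists in the product. Indeed, for functions of the first factor, conditioning on $(X_C,X'_C)$ gives the same expectations as conditioning on $X_C$.

\begin{proof}[Proof of strong completeness in Theorem~\ref{thm:main}]
Take the product of the models of Lemma~\ref{lem:witness} over the finitely many $\tau$-connected triples. It has every required dependence by construction, and every required independence by soundness. It also inherits the other properties listed in the lemma. In particular, it gives probability $1-O(\eta)$ to some point $o=(o_v)_{v\in V}$.
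\end{proof}

\begin{proof}[Proof of typicality in Theorem~\ref{thm:main}]
Conditional independence is preserved under limits in total variation \cite[Theorem 1]{Lau}. So each conditional dependence is an open condition. By soundness, faithfulness within the class is a finite conjunction of such conditions, and is open.

For density, take any model of type $\tau$ on the stated spaces, with distribution $P$. Choose $L$ so that $P(|X_v|\le L\text{ for all }v)\ge1-\eta$. Form the product with the faithful model just constructed, whose spaces we denote by $\X_v'$. The product has type $\tau$ and is faithful.

Let $D_v=\{x\in\X_v:|x|\le L\}$. The complement of $D_v\times\{o_v\}$ in $\X_v\times\X'_v$ has the same cardinality as $\X_v\setminus D_v$. Hence there is a Borel isomorphism $\phi_v:\X_v\times\X_v'\to\X_v$ with $\phi_v(x,o_v)=x$ for all $x\in D_v$. Relabeling by the $\phi_v$ preserves the type and all conditional independences and dependences. The relabeled solution equals the first factor with probability $1-O(\eta)$. Its distribution is thus within $O(\eta)$ of $P$ in total variation.
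\end{proof}

\subsection{Identification of the known properties}

\begin{proof}[Proof of Proposition~\ref{prop:links}]
(a) Take a $\sigma$-open path. All its vertices lie in $\An(S)$, since each is an ancestor of an endpoint or of a collider. Delete the vertices in $C$, and let $w,w'$ be consecutive among those that remain.

If $w$ and $w'$ were adjacent on the path, both lie in $\Fa(t)$, where $t$ is the head of the edge between them. Otherwise there was a run of vertices of $C$ between them. Each edge of the path with its tail in this run stays in a strongly connected component. So the run lies in one component $K$, and each of $w,w'$ is in $K$ or is a parent of $K$. The triple is therefore $(\com,\gen)$-connected. For a $d$-open path, each run is a single collider, and the triple is $(\com,\disc)$-connected.

For the converse we use the known Markov properties \cite{FM17}, \cite[Section 6]{BFPM}. In a simple model, $\sigma$-separation implies conditional independence. In a discrete simple model, so does $d$-separation. By Lemma~\ref{lem:witness}, a $(\com,\gen)$-connected triple is dependent in some simple model, so it is not $\sigma$-separated. Likewise, a $(\com,\disc)$-connected triple is not $d$-separated.

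(b) Consider an edge splitting, and let $F$ be the set of tails of the split edges. In the split graph, the ancestors of $S$ and of the vertices $T$ are the new vertices together with $W_F=\An(S\cup F)$, where $\An$ is taken in $G$. By (a), we may test $d$-separation in the split graph as follows. Join any two vertices in the family of one of these ancestors, delete $C$ and all the vertices $T$, and ask whether $A$ is still joined to $B$.

The vertex $R$ of a split edge $v\to v'$ is joined to $v$, and it takes the place of $v$ in the family of $v'$. If $v\notin C$, contract $R$ into $v$. If $v\in C$, the remaining neighbors of $R$ form a clique, and we delete $R$. Neither operation changes whether $A$ is joined to $B$. What is left is the test of Definition~\ref{def:sep}, with single vertices as cells and with hull $W_F$.

The split edges meet every cycle, so $W_F\supseteq H_\con(S)$. Equality holds if we split exactly the edges that lie on cycles. Enlarging the hull can only create connections. So some edge splitting separates the triple if and only if it is $(\con,\disc)$-separated.

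For vertex splitting with the extra conditioning, let $F$ be the set of split vertices. Contract $R_v$ into $v$ when $v\notin C$. When $v\in C$, both $v$ and $R_v$ are deleted. The same argument applies, with equality for $F=\Cyc$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sigma}]
Take a simple $(\com,\gen)$-faithful model from Theorem~\ref{thm:main}. Form its product with a model of constant real variables, and relabel each of the resulting uncountable spaces as $\mathbb R$. Then apply Proposition~\ref{prop:links}(a).
\end{proof}

\section{Proofs of Section~\ref{sec:finite}}\label{app:finite}

\begin{lemma}[Binary witnesses]\label{lem:binary}
Every $(\con,\disc)$-connected triple is conditionally dependent in some consistent finite model with binary variables.
\end{lemma}

\begin{proof}
Let $W=H_\con(S)$. Call a walk from $A$ to $B$ inside $W$ \emph{admissible} if every occurrence of a vertex of $C$ is a collider. Distinct consecutive vertices in Definition~\ref{def:sep} are adjacent or have a common child in $W$, so an admissible walk exists.

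A shortest admissible walk is a path with no interior vertex in $A\cup B$. Indeed, the section between two occurrences of a vertex can be cut out. If that vertex is in $C$, both occurrences were colliders, and it remains a collider. Among the admissible paths with no interior vertex in $A\cup B$, choose one, $\pi$, with the fewest colliders. Let $a\in A$ be its first vertex. A \emph{source} is a vertex of $\pi$ that no edge of $\pi$ enters.

\paragraph{Extending the path.}
Every vertex of $W\setminus S$ has a child in $W$. Start with the subgraph $\Pi=\pi$. As long as some vertex of $\Pi$ outside $S$ has no outgoing edge in $\Pi$, add one edge from it to a child in $W$, and add that child if it is new. The process terminates. Every added edge starts at a collider of $\pi$ or at a vertex off $\pi$.

No added edge enters a source. Suppose one entered a source $r$. Tracing back the edges by which the new vertices were introduced gives a directed path from a collider $t\notin S$ of $\pi$ to $r$. Its interior avoids both $\pi$ and $S$. Replace the section of $\pi$ between $t$ and $r$ by this path. Now neither $t$ nor $r$ is a collider, and neither lies in $C$. The result is an admissible path with no interior vertex in $A\cup B$ and with fewer colliders, a contradiction.

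\paragraph{The model.}
Let the sources be independent uniform bits, and let the vertices outside $\Pi$ be $0$. Give every other vertex the equation
\begin{equation}\label{eq:xor}
x_v=\sum_{w\to v\text{ in }\Pi}x_w\pmod 2 .
\end{equation}
By \eqref{eq:product}, the model is consistent, and $P$ is uniform on the linear space $\mathcal L$ of vectors that vanish outside $\Pi$ and satisfy \eqref{eq:xor}.

Add all the equations \eqref{eq:xor}. The coefficient of $x_v$ is its out-degree in $\Pi$, plus one if $v$ is not a source. A source outside $S$ has out-degree two, and any other vertex of $\Pi$ outside $S$ has out-degree one. So all variables outside $S$ cancel. The coefficient of $x_a$ is one: either $a$ is a source of out-degree one, or it is not a source and has out-degree zero. We obtain an identity
\[
\alpha(x_A)=\beta(x_{B\cup C})\qquad(x\in\mathcal L)
\]
between linear forms, in which $\alpha$ involves $x_a$.

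Let $\xi$ be the indicator vector of the non-colliders of $\pi$, endpoints included. It equals $1$ at the tail of every edge of $\pi$, and $0$ at the tail of every added edge. A non-collider that is not a source receives one edge of $\pi$, a collider receives two, and a vertex off $\pi$ receives none. Hence $\xi\in\mathcal L$. Moreover $\xi_C=0$, and $\alpha(\xi_A)=1$ because $a$ is the only vertex of $A$ on $\pi$.

Given $X_C=0$, it follows that $\alpha(X_A)$ is a uniform bit. It is also a function of $X_B$. So $X_A$ and $X_B$ are dependent given $X_C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
By \eqref{eq:product}, all marginals of $\nu$ are polynomials in the kernels. In particular $\bar N$ is a polynomial, and it equals $1$ at the uniform kernels. For a consistent model, $X_A\indep X_B\mid X_C$ is equivalent to the vanishing of all the polynomials
\[
\nu(x_A,x_B,x_C)\,\nu(x_C)-\nu(x_A,x_C)\,\nu(x_B,x_C).
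\]
For a connected triple, embed the model of Lemma~\ref{lem:binary} by choosing two symbols in each $\X_v$. Extend its functions arbitrarily to the other inputs, with values among the chosen symbols. At the resulting kernels, one of these polynomials is non-zero.

Multiply $\bar N$ by one such polynomial for each connected triple. None of the factors vanishes identically on the product of simplices. So the zero set of their product is closed and has measure zero. Outside it, the model is consistent and has all the required dependences. Soundness supplies the independences.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unbounded}]
The cyclic vertices of $G_k$ form a single block, which contains $c$. The hull is therefore the whole graph. Since $w_{i-1},w_i\in\Fa(d_i)$ for all $i$, the triple is connected.

Consider a uniquely solvable model with the stated dependence. We may assume that $\X_c$ is finite. For $z\in\X_c$, let $n_0(z,u)$ count the solutions of the equations of $c,c'$ with $x_c=z$. For $i\ge1$, let $n_i(z,u)$ count the solutions of the equations of $d_i,d_i'$ when $x_c=z$ and each $x_{w_j}$ is computed from its error. Then $n_i(z,\cdot)$ depends only on the errors in $J_i$, where
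\[
J_0=\{c,c'\},\qquad J_i=\{w_{i-1},w_i,d_i,d_i'\}\quad(i\ge1).
\]
Unique solvability says that $\sum_z\prod_{i=0}^k n_i(z,u)=1$ for every $u$. So the sets
\[
\Omega_z=\{u:\ n_i(z,u)=1\text{ for }0\le i\le k\}
\]
partition the error space, and $\Omega_z$ is the event $X_c=z$.

Choose $z$ with $p(\Omega_z)>0$ such that $X_{w_0}$ and $X_{w_k}$ are dependent given $\Omega_z$. No function $n_i(z,\cdot)$ with $i\ge1$ is identically $1$. Otherwise $\Omega_z$ would be a product set for the partition of the errors into those of $\{w_0\}\cup J_1\cup\dots\cup J_{i-1}$ and the rest. Conditioning on it would then leave $X_{w_0}$ and $X_{w_k}$ independent.

Fix $u^0\in\Omega_z$, and let $I=\{1,4,7,\dots\}\cap\{1,\dots,k\}$. For $i\in I$, change $u^0$ only on $J_i$ to obtain $u^i$ with $n_i(z,u^i)\ne1$. Then $u^i\in\Omega_{z_i}$ for some $z_i\ne z$.

The $z_i$ are distinct. Suppose $z_i=z_j=z'$ with $i\ne j$. Each $J_l$ meets at most one of $J_i$ and $J_j$, so $u^0$ agrees on $J_l$ with $u^i$ or with $u^j$. Hence $n_l(z',u^0)=1$ for every $l$. This puts $u^0$ in both $\Omega_z$ and $\Omega_{z'}$, which is impossible. Therefore $|\X_c|\ge|I|+1>k/3$.
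\end{proof}

\end{document}
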